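\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,esint,mathtools,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\newcommand\BV{\mathrm{BV}}
\newcommand\M{\mathrm M}
\newcommand\Ml[1]{\M_{<#1}}
\newcommand\Mg[1]{\M_{\geq#1}}
\newcommand\Ll{\mathcal L}
\newcommand\Hd{\mathcal H^{d-1}}
\newcommand\Dc{D^{\mathrm c}}
\newcommand\Dj{D^{\mathrm j}}
\newcommand\intd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{A short proof that the centered maximal operator removes the non-concave Cantor part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

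\begin{abstract}
Let $f$ be a function of bounded variation in $\R^d$.
Lahti and Weigt proved that its centered maximal function is strictly larger than $f^*$ at $|\Dc f|$-almost every point with a non-concave blow-up.
We give a one-page proof, which truncates the rescalings of $f$ at a single level and uses only the coarea formula and the density theorem for Radon measures.
We also derive their Sobolev regularity theorem without using capacities.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$ be open, $d\ge1$, and put $\delta(x)=\dist(x,\R^d\setminus\Om)\in(0,\infty]$ for $x\in\Om$.
Write $f_B$ for the mean of $f\in L^1_\loc(\Om)$ over $B$.
For $0<R\le\infty$, the centered maximal function with radii below $R$ and the precise representative are
\[
\Ml Rf(x)\coloneqq\sup_{0<r<\min\{R,\delta(x)\}}f_{B(x,r)},
\qquad
f^*(x)\coloneqq\limsup_{r\to0}f_{B(x,r)},
\]
and $\M f\coloneqq\Ml\infty f$.
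As in \cite{LW}, no absolute value is taken.

Kinnunen \cite{Kin} showed that the maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Haj\l asz and Onninen \cite{HO} asked for a gradient bound at $p=1$.
Kurka \cite{Kur} proved one for $d=1$.
The recent preprints \cite{OAI,Long} treat $d=2$ and $d\ge2$, respectively.

A related question is whether $\M f$ is smoother than $f$.
On the line, the uncentered maximal function of a BV function is absolutely continuous \cite{APL}.
The centered one may inherit jumps, but Gonz\'alez-Riquelme and Kosz \cite{GK} found that it is absolutely continuous for the Cantor function, and more generally when $Df$ is a finite sum of Ahlfors regular measures of dimensions in $(0,1)$.
Lahti and Weigt extended this to every dimension, under a condition on blow-ups that we recall in Definition~\ref{def:blowup}.
Their main result concerns the Cantor part $\Dc f$ of $Df$.

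\begin{theorem}[{\cite[Theorem 1.1]{LW}}]\label{thm:main}
Let $f\in\BV_\loc(\Om)$ and $0<R\le\infty$.
If $A$ denotes the set of points at which some blow-up of $f$ is not concave, then
\[
|\Dc f|(A\cap\{\Ml Rf=f^*\})=0.
\]
\end{theorem}

It is stated in \cite{LW} for $f\in\BV(\R^d)$; the local form takes no extra work.
The purpose of this note is the short proof in Section~\ref{sec:main}.

We keep the outline of \cite{LW}: blow up at a density point of the contact set $\{\Ml Rf=f^*\}$, find a ball on which the mean of the blow-up exceeds its central value, and slide that ball in the direction of increase.
The sliding step appears in one dimension in \cite[Section 4]{GK}, where it is used to exclude an interval of values of $f$ on the contact set.

What changes is the passage between the blow-up and $f$.
In \cite[Lemma 3.2]{LW} the variation off the contact set is bounded from below on one line at a time.
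This takes the theory of one-dimensional sections, a bound on the jumps of the sections, Egorov's theorem, and a stopping time whose measurability comes from quasi-semicontinuity with respect to the $1$-capacity.
We replace all of that by one observation.
On a suitable convex set, the rescalings $u_i$ of $f$ lie above a fixed level $t$ at every contact point.
Hence the contact set carries none of the variation of $\min\{u_i,t\}$ there, and these truncations converge to a constant, which the choice of the ball rules out.
The results on superharmonic functions and the differentiation along cylinders used in \cite{LW} are not needed either.

Theorem~\ref{thm:main} has the following application, in which $\Dj$ denotes the jump part.

\begin{theorem}[{\cite[Theorem 1.2]{LW}}]\label{thm:sobolev}
Let $f\in\BV_\loc(\Om)$ satisfy $|Df|(\Om)<\infty$ and $\M f\in\BV_\loc(\Om)$.
\begin{enumerate}
\item We have $|\Dj\M f|\le\frac12|\Dj f|$.
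\item If $|\Dc f|$-a.e.\ point belongs to $A$, then $\Dc\M f=0$.
\item If $|\Dc f|$-a.e.\ point belongs to $A$ and $\Dj f=0$, then $\M f\in W^{1,1}_\loc(\Om)$, and $\M f$ itself is ACL, that is, locally absolutely continuous on almost every line in each coordinate direction.
\end{enumerate}
\end{theorem}

For completeness we prove it in Section~\ref{sec:sobolev}, which plays no role in the proof of Theorem~\ref{thm:main}.
On $\R^d$, Long \cite{Long} has obtained exact formulas for the jump and Cantor parts of more general maximal functions, using capacitary tools.
His formula for the Cantor part reduces (ii) to Theorem~\ref{thm:main}, and we make the same reduction.
We do not address the question, raised in \cite{LW}, of whether the condition on blow-ups can be dropped.

\section{Preliminaries}

We write $\Ll$ for Lebesgue measure and $\Hd$ for Hausdorff measure.
Balls are open, and ``increasing'' means nondecreasing.

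\subsection{Radon measures}

Let $\mu$ be a positive Radon measure on $\Om$ and $E\subset\Om$ a Borel set.
The Besicovitch density theorem \cite[Corollary 2.23]{AFP} states that
\begin{equation}\label{eq:density}
\lim_{r\to0}\frac{\mu(B(x,r)\setminus E)}{\mu(B(x,r))}=0
\end{equation}
for $\mu$-a.e.\ $x\in E$.

\subsection{Functions of bounded variation}

Let $u\in\BV_\loc(\Om)$.
A point $x$ is a \emph{Lebesgue point} of $u$ if $u^*(x)$ is finite and $\fint_{B(x,r)}|u-u^*(x)|\to0$ as $r\to0$.
The remaining points form a Borel set $S_u$.
The Cantor part $\Dc u$ is the restriction of the singular part of $Du$ to $\Om\setminus S_u$.

Let $\partial_*H$ be the set of points at which $H$ has neither Lebesgue density $0$ nor density $1$.
The coarea formula \cite[Theorems 3.40, 3.59, 3.61]{AFP} states that
\begin{equation}\label{eq:coarea}
|Du|(F)=\int_{-\infty}^\infty\Hd(F\cap\partial_*\{u>\lambda\})\intd\lambda
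\qquad\text{for Borel }F\subset\Om.
\end{equation}
A Lebesgue point $x$ can belong to $\partial_*\{u>\lambda\}$ only for $\lambda=u^*(x)$.
So if $U\subset\Om$ is open, $t\in\R$, and $F$ is a Borel set of Lebesgue points at which $u^*>t$, then \eqref{eq:coarea} for $\min\{u,t\}\in\BV_\loc(\Om)$ and for $u$ gives
\begin{equation}\label{eq:truncation}
|D\min\{u,t\}|(U)
=\int_{-\infty}^t\Hd(U\cap\partial_*\{u>\lambda\})\intd\lambda
\le|Du|(U\setminus F).
\end{equation}

\subsection{Blow-ups and nonconcavity}

Let $f\in\BV_\loc(\Om)$, and let $x$ be a point at which $Df(B(x,r))/|Df|(B(x,r))$ tends to a unit vector $\xi$ as $r\to0$.
Consider the cylinder
\[
C\coloneqq\{y\in\R^d:|y\cdot\xi|<1/2,\ |y-(y\cdot\xi)\xi|<1\}
\]
and, for small $r>0$, the rescalings
\[
f_r(y)\coloneqq\frac{f(x+ry)-f_{x+rC}}{r^{1-d}|Df|(x+rC)},\qquad y\in C.
\]
For Borel $F\subset C$ they satisfy $|Df_r|(F)=|Df|(x+rF)/|Df|(x+rC)$.
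All we will use about the shape of $C$ is that $B(0,1/2)\subset C$.

\begin{definition}[\cite{LW}]\label{def:blowup}
An increasing, nonconstant $\gamma:(-1/2,1/2)\to\R$ is a \emph{blow-up} of $f$ at $x$ if, for some $r_i\to0$, the functions $f_{r_i}$ converge in $L^1(C)$ to $w(y)\coloneqq\gamma(y\cdot\xi)$.
\end{definition}

We may take $\gamma$ to be left-continuous, and hence lower semicontinuous.
Indeed, this changes $w$ only on a null set, and if it changes $\gamma$ at all then both versions have a jump, so neither is concave.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:main}

We begin with an elementary form of \cite[Lemma 3.1]{LW}, proved by the classical minimum principle argument.

\begin{lemma}\label{lem:ball}
If $\gamma$ is not concave, then there are $s\in\R$ and $\rho>0$ with $|s|+2\rho<1/2$ and $w_{B(s\xi,\rho)}>\gamma(s)$.
\end{lemma}

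\begin{proof}
There are $a<b$ in $(-1/2,1/2)$ and an affine function $\ell$ such that $\gamma-\ell$ vanishes at $a$ and $b$ and is negative somewhere between them.
By lower semicontinuity, $\gamma-\ell$ has a leftmost minimum point $s$ in $[a,b]$, and $a<s<b$.
Take $2\rho=\min\{s-a,b-s\}$.
For $y\in B(s\xi,\rho)$ we have
\[
w(y)-\ell(y\cdot\xi)\ge\gamma(s)-\ell(s),
\]
with strict inequality when $y\cdot\xi<s$.
Now average over this ball, on which $\ell(y\cdot\xi)$ has mean $\ell(s)$.
\end{proof}

Define the contact set
\[
E\coloneqq\{\Ml Rf=f^*\}\setminus S_f.
\]
It is a Borel set, since $\Ml Rf$ is lower semicontinuous and $f^*$ is Borel.

\begin{lemma}\label{lem:concave}
If \eqref{eq:density} holds at $x$ for $\mu=|Df|$ and this set $E$, then every blow-up of $f$ at $x$ is concave.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:concave} and the density theorem, $A\cap E$ is $|Df|$-null.
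It remains to note that $|\Dc f|\le|Df|$ and $|\Dc f|(S_f)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Suppose that $u_i\coloneqq f_{r_i}\to w$ in $L^1(C)$ and that $\gamma$ is not concave.
The set $E_i\coloneqq\{y\in C:x+r_iy\in E\}$ consists of Lebesgue points of $u_i$, and
\begin{equation}\label{eq:small}
|Du_i|(B(0,1/2)\setminus E_i)
\le\frac{|Df|(B(x,r_i/2)\setminus E)}{|Df|(B(x,r_i/2))}\to0.
\end{equation}

Let $B\coloneqq B(s\xi,\rho)$ be the ball from Lemma~\ref{lem:ball}, so that $w_B>\gamma(s)$.
For $y\in B$ we have $B(y,\rho)\subset B(0,1/2)$, and $w_{B(y,\rho)}$ is a continuous increasing function of $y\cdot\xi$.
We can therefore choose $s'\in(s-\rho,s)$ and $t\in\R$ with
\[
\gamma(s)<t<w_{B(s'\xi,\rho)}.
\]
Let $U\coloneqq\{y\in B:y\cdot\xi>s'\}$, a convex open set.
For all large $i$ and all $y\in U\cap E_i$, the radius $r_i\rho$ is admissible in the supremum defining $\Ml Rf(x+r_iy)=f^*(x+r_iy)$, and thus
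\[
u_i^*(y)\ge(u_i)_{B(y,\rho)}
\ge w_{B(s'\xi,\rho)}-\frac{\|u_i-w\|_{L^1(C)}}{\Ll(B)}>t.
\]
By \eqref{eq:truncation} and \eqref{eq:small},
\[
|D\min\{u_i,t\}|(U)\le|Du_i|(U\setminus E_i)\to0.
\]
Hence the $L^1$ limit $\min\{w,t\}$ has zero distributional gradient in $U$, so it equals a constant a.e.\ in $U$.

On the nonempty open set $U\cap\{y\cdot\xi<s\}$ we have $w\le\gamma(s)$, so the constant is at most $\gamma(s)$.
As $\gamma(s)<t$, it follows that $w\le\gamma(s)$ a.e.\ in $U$.
The same bound holds on $B\setminus U$ because $\gamma$ is increasing.
This contradicts $w_B>\gamma(s)$.
\end{proof}

\section{Sobolev regularity}\label{sec:sobolev}

For Theorem~\ref{thm:sobolev} we need a few more textbook facts about $u\in\BV_\loc(\Om)$.
The jump set $J_u$ consists of those $x$ for which there are numbers $u^-(x)<u^+(x)$ and a unit vector $\nu$ such that the mean of $|u-u^\pm(x)|$ over $\{y\in B(x,r):\pm(y-x)\cdot\nu>0\}$ tends to $0$ with $r$.
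At Lebesgue points we put $u^\pm=u^*$.
We call points of either kind \emph{regular} for $u$; at such points $u^*=(u^-+u^+)/2$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:jump}
$\Hd$-a.e.\ point is regular, and $|\Dj u|(F)=\int_{F\cap J_u}(u^+-u^-)\intd\Hd$ for Borel $F$.
The singular part of $Du$ is $\Dc u+\Dj u$.
See \cite[Theorem 3.78 and Section 3.9]{AFP}.
\item\label{it:cantor}
$S_u$ is $\sigma$-finite for $\Hd$, and $|\Dc u|$ vanishes on all Borel sets with this property \cite[Theorem 3.78 and Proposition 3.92]{AFP}.
\item\label{it:acl}
If $u\in W^{1,1}_\loc(\Om)$, then $u^*$ is ACL \cite[Section 4.9.2]{EG}.
\end{enumerate}
From now on $f$ is as in Theorem~\ref{thm:sobolev}, and $g\coloneqq\M f$ is defined at every point by the supremum.

\subsection{Large radii}

For $0<R<\infty$ and $x\in\Om_R\coloneqq\{\delta>R\}$, let $\Mg Rf(x)\coloneqq\sup_{R\le r<\delta(x)}f_{B(x,r)}$.
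We include the proof of the following known fact; compare \cite[Lemma 7.1]{Kur} and \cite[Proposition 4.9]{LW}.

\begin{lemma}\label{lem:lipschitz}
$\Mg Rf$ is finite and locally Lipschitz in $\Om_R$.
\end{lemma}

\begin{proof}
Let $x,y$ lie in a ball contained in $\Om_R$, and let $R\le r<\delta(x)$.
For $0\le\tau\le1$ put $x_\tau=x+\tau(y-x)$ and $r_\tau=\max\{R,r-\tau|x-y|\}$.
Then $R\le r_\tau<\delta(x_\tau)$, so the balls $B(x_\tau,r_\tau)$ stay in a compact subset of $\Om$.
Differentiating $\fint_{B(0,1)}f(x_\tau+r_\tau z)\intd z$ in $\tau$ gives
\[
f_{B(x,r)}\le f_{B(y,r_1)}+L|x-y|,\qquad L\coloneqq\frac{2|Df|(\Om)}{\Ll(B(0,R))},
\]
for smooth $f$, and the general case follows by mollification.
Thus $\Mg Rf(x)\le\Mg Rf(y)+L|x-y|$.
This also gives finiteness, because $\Mg Rf\le g<\infty$ a.e.
\end{proof}

\subsection{Jump and Cantor parts}

The next lemma takes the place of quasicontinuity.
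Its proof adapts the covering argument in \cite[Proposition 4.15]{LW}; see also \cite[Section 9]{Long}.

\begin{lemma}\label{lem:traces}
If $x$ is regular for both $f$ and $g$, then
\[
f^*(x)\le g(x)\le g^-(x)\le g^+(x)\le\max\{g(x),f^+(x)\}.
\]
\end{lemma}

\begin{proof}
Since $g\ge f^*$ and $g$ is lower semicontinuous, only the last inequality needs proof.
Let $c$ be its right-hand side, which is finite by the second inequality.
Put $h=\max\{f-c,0\}$ and fix $\eps>0$.
As $c\ge f^+(x)$, there is $0<R<\delta(x)/2$ with $2^dh_{B(x,2s)}\le\eps$ for all $0<s\le R$.

Let $r<R$ be small and $y\in B(x,r)$.
By Lemma~\ref{lem:lipschitz}, $\Mg Rf(y)\le c+\eps$.
For $r\le s<R$ we also have $f_{B(y,s)}\le c+2^dh_{B(x,2s)}\le c+\eps$.
So $g(y)>c+\eps$ is possible only if $h_{B(y,s)}>\eps$ for some $s<r$.
The Hardy--Littlewood weak type $(1,1)$ inequality now yields
\[
\Ll(B(x,r)\cap\{g>c+\eps\})\le\frac{C_d}\eps\int_{B(x,2r)}h=o(r^d)
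\qquad\text{as }r\to0.
\]
Therefore $g^+(x)\le c+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
(i) Let $x\in J_g$ be regular for $f$.
Lemma~\ref{lem:traces} gives first $g(x)<g^+(x)$, and then $f^*(x)\le g^-(x)<g^+(x)\le f^+(x)$.
Hence $x\in J_f$ and
\[
g^+(x)-g^-(x)\le f^+(x)-f^*(x)=\tfrac12(f^+(x)-f^-(x)).
\]
The claim follows from \ref{it:jump}.

(ii) By \ref{it:cantor}, $\Dc g$ is concentrated on $G\coloneqq\Om\setminus(S_f\cup S_g)$, and by Lemma~\ref{lem:traces} we have $g=g^*$ on $G$.
Since $\Ml{1/k}f\to f^*$ pointwise as $k\to\infty$, the set $G$ is the union of the Borel sets
\[
G_0\coloneqq G\cap\{g=f^*\},\qquad
G_k\coloneqq G\cap\Om_{1/k}\cap\{g=\Mg{1/k}f\},\quad k\ge1.
\]
By \eqref{eq:coarea}, $|Du|$ vanishes on any Borel set of Lebesgue points of $u$ at which $u^*=0$.
Taking $u=g-\Mg{1/k}f$ in $\Om_{1/k}$ and using Lemma~\ref{lem:lipschitz}, we see that $Dg$ is absolutely continuous on $G_k$ for $k\ge1$.
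Taking $u=g-f$, we see that $Dg$ and $Df$ have the same restriction to $G_0$.
Consequently
\[
|\Dc g|(\Om)=|\Dc f|(G_0)\le|\Dc f|(\{\M f=f^*\})=0,
\]
by the hypothesis and Theorem~\ref{thm:main}.

(iii) By (i) and (ii), $Dg$ has no singular part, so $g\in W^{1,1}_\loc(\Om)$.
Since $\Dj f=\Dj g=0$, fact \ref{it:jump} gives $\Hd(S_f\cup S_g)=0$.
Thus almost every line in a given coordinate direction misses $S_f\cup S_g$.
On such lines $g=g^*$, and \ref{it:acl} finishes the proof.
\end{proof}

\end{document}
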